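\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\tP}{\widetilde P}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title[Conservative solutions of the Novikov equation]{A short proof of existence and uniqueness of global conservative solutions for the Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Chen and Liu on global conservative solutions of the Novikov equation in $H^1\cap W^{1,4}$. A fourth root of the Jacobian of the flow makes the equation for the slope linear, and this one linear system yields both existence and uniqueness. Uniqueness is among solutions whose singular energy lies on $\{u=0\}$ for almost every time. We show that it fails without this condition.
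\end{abstract}

\maketitle

\noindent{\small 2020 \textit{Mathematics Subject Classification:} 35A01, 35A02, 35D30, 35Q53.}

\section{Introduction}

This paper concerns the Cauchy problem for the Novikov equation
\[
u_t-u_{xxt}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx},\qquad x\in\R,\quad t>0 .
\]
The equation arose in Novikov's classification \cite{Nov} of integrable equations of Camassa--Holm (CH) type, and its bi-Hamiltonian structure was found by Hone and Wang \cite{HW}. With $m=u-u_{xx}$ it reads $m_t+u^2m_x+3uu_xm=0$, a cubic analogue of the CH equation $m_t+um_x+2u_xm=0$ \cite{CH}.

For both equations the slope of a smooth solution can blow up in finite time, and one needs a rule for continuing the solution. For the CH equation, conservative continuations were constructed by Bressan and Constantin \cite{BC} and by Holden and Raynaud \cite{HR}. Their uniqueness is due to Bressan, Chen and Zhang \cite{BCZ}. Chen, Chen and Liu \cite{CCL} carried the methods of \cite{BC,BCZ} over to the Novikov equation, where the quantity that concentrates is $u_x^4$. Related equations have since been treated along the same lines \cite{CSZ,KR}. Our aim is a simpler proof of the main theorem of \cite{CCL}.

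Let $p=\frac12e^{-|x|}$, $P_1=p*(\frac32uu_x^2+u^3)$ and $P_2=\frac12p*u_x^3$. Only the combinations
\[
P=P_1+\partial_xP_2,\qquad Q=\partial_xP_1+P_2
\]
will occur. The problem takes the form
\begin{equation}\label{nov}
u_t+u^2u_x+Q=0,\qquad u(0,x)=u_0(x).
\end{equation}
We write $W=H^1(\R)\cap W^{1,4}(\R)$ and take continuous representatives of its elements. The following is \cite[Definition 1.1]{CCL}, with a sign misprint in the initial terms corrected.

\begin{definition}\label{def}
A \emph{conservative solution} of \eqref{nov} is a function $u$ on $[0,\infty)\times\R$, together with finite nonnegative Radon measures $\mu_t$, such that the following hold.
\begin{enumerate}
\item[1.] $u(t)\in W$ for all $t$, $u(0)=u_0$, and $t\mapsto u(t)$ is Lipschitz into $L^4$.
\item[2.] For all $\phi\in C^1_c([0,\infty)\times\R)$,
\begin{equation}\label{weak1}
\iint\Big\{u_x(\phi_t+u^2\phi_x)+\big(\tfrac32uu_x^2+u^3-P\big)\phi\Big\}\,dx\,dt+\int u_0'\,\phi(0,x)\,dx=0 .
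\end{equation}
\item[3.] The map $t\mapsto\mu_t$ is weakly continuous (against $C_0(\R)$), the absolutely continuous part of $\mu_t$ is $u_x^4(t)\,dx$ for every $t$, and for the same $\phi$,
\begin{equation}\label{weak2}
\int_0^\infty\!\Big\{\int(\phi_t+u^2\phi_x)\,d\mu_t+\int4u_x^3(u^3-P)\phi\,dx\Big\}dt+\int(u_0')^4\phi(0,x)\,dx=0 .
\end{equation}
\end{enumerate}
\end{definition}

We give a name to the following concentration property:
\begin{equation}\label{C}
\text{for a.e. $t$, the singular part of $\mu_t$ is concentrated on $\{x:u(t,x)=0\}$.}\tag{C}
\end{equation}

\begin{theorem}\label{main}
For every $u_0\in W$, problem \eqref{nov} has exactly one conservative solution $(u,\mu)$ satisfying \eqref{C}. It has the following properties.
\begin{enumerate}
\item[1.] $u$ is H\"older continuous in $(t,x)$ with exponent $3/4$.
\item[2.] $\mathcal E(t):=\int(u^2+u_x^2)\,dx=\mathcal E(0)$ for all $t\ge0$.
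\item[3.] Let $\mathcal F(t)=\int(u^4+2u^2u_x^2-\frac13u_x^4)\,dx$ and $\nu_t=(u^4+2u^2u_x^2)\,dx-\frac13\mu_t$. For all $t\ge0$,
\[
\mathcal F(t)\ge\mathcal F(0)=\nu_t(\R),
\]
and the absolutely continuous part of $\nu_t$ has density $u^4+2u^2u_x^2-\frac13u_x^4$. For a.e.\ $t$ its singular part is concentrated on $\{u=0\}$.
\item[4.] If $u_{0,n}\to u_0$ in $W$, then $u_n\to u$ uniformly on $[0,T]\times\R$ for every $T$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{CCL}, with one point made explicit. There, \eqref{C} is listed among the properties of the solution (it is the last clause of item 3) and is not part of the definition. Read as uniqueness under Definition \ref{def} alone, the statement is \emph{false}, as Proposition \ref{counter} shows. Uniqueness must therefore be understood among solutions having this property, and that is what we prove. The analogous results in \cite{BCZ,BCZ2} assume a condition of the same kind. We assume none of the other listed properties of a competing solution.
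\end{remark}

The proof rests on one substitution. Let $y(t,\xi)$ be the flow of $u^2$ and put
\[
a=y_\xi^{1/4},\qquad b=u_x(t,y)\,y_\xi^{1/4}.
\]
The Riccati equation for $u_x$ then becomes the \emph{linear} system $a_t=\frac12ub$, $b_t=(u^3-P)a$, and wave breaking is just a zero of $a$. Every density that occurs is a polynomial in $u$, $a$ and $b$. Existence and continuous dependence follow from Picard's theorem, with particles labeled by their initial positions. There is no angular variable, no relabeling, and no need to estimate derivatives of the nonlocal terms.

For uniqueness, we obtain a flow for an arbitrary solution by mollifying \eqref{weak2}. Along this flow, the five densities of $1,u_x,u_x^2,u_x^3,\mu_t$ solve the same linear system as the monomials $a^4,a^3b,a^2b^2,ab^3,b^4$, so the two lists coincide. Condition \eqref{C} supplies one term of that system. This replaces the selection of characteristics, the second semi-linear system and the case analysis of breaking times in \cite[Sections 5--6]{CCL}.

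Several ingredients come from earlier work. The square root of the Jacobian was used for the Hunter--Saxton equation by Lenells \cite{Len}. Lee \cite{Lee} used it to construct conservative solutions of the periodic CH equation, and his paper is the closest to our existence proof. For strong solutions of the Novikov equation, the quantity $b$ appears in Liu, Luo and Yin \cite{LLY}, who study the first breaking time. The factorization of the kernel in Lemma \ref{lip} is from \cite{HR}, and the energy bounds follow \cite{CCL}. Lemma \ref{flow} combines the variable $x+\mu_t((-\infty,x])$ of \cite{BCZ} with the standard regularization of continuity equations \cite[Chapter 8]{AGS}. Lemma \ref{along} is a version of an observation of Dafermos \cite{Daf}. No result of these works is assumed below.

Section 2 collects elementary facts, and Section 3 introduces the semi-linear system. Existence and items 1--4 are proved in Section 4. The flow of an arbitrary solution is built in Section 5, and uniqueness is proved in Section 6. Section 7, on which the theorem does not depend, examines condition \eqref{C}.

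\section{Some identities and estimates}

For $u\in W^{1,4}$ put $f_\pm=\frac32uu_x^2+u^3\pm\frac12u_x^3$. Since $p'=-p\operatorname{sgn}x$,
\begin{equation}\label{PQ}
(P+Q)(x)=\int_x^\infty e^{x-z}f_+(z)\,dz,\qquad (P-Q)(x)=\int_{-\infty}^xe^{z-x}f_-(z)\,dz .
\end{equation}
Differentiation gives
\begin{equation}\label{PQx}
P_x=Q-\tfrac12u_x^3,\qquad Q_x=P-u^3-\tfrac32uu_x^2 .
\end{equation}
By the inequalities of H\"older and Young, for $\frac43\le q\le\infty$,
\begin{equation}\label{PQb}
\|f_\pm\|_{4/3}+\|P\|_q+\|Q\|_q+\|Q_x\|_{4/3}\le C\|u\|_{W^{1,4}}^3 .
\end{equation}

We write $y_\#g$ for the image of the measure $g\,d\xi$ under a map $y$. The next lemma is used in both halves of the proof. A product $f(y)y'$ is understood to be zero where $y'=0$.

\begin{lemma}\label{cv}
Let $y:\R\to\R$ be nondecreasing and locally absolutely continuous, with $y(\xi)-\xi$ bounded. Let $Z=\{y'=0\}$.
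\begin{enumerate}
\item[(a)] $\int f(y)y'\,d\xi=\int f\,dx$ for nonnegative or integrable $f$. In particular, if $h$ is locally absolutely continuous, so is $h(y)$, with derivative $h'(y)y'$.
\item[(b)] For $g\in L^1_{\rm loc}$, the singular part of $y_\#g$ is $y_\#(g\mathbf 1_Z)$. The density $f$ of its absolutely continuous part satisfies $f(y)y'=g$ a.e.\ outside $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $y_\#y'$ and Lebesgue measure agree on intervals. For (b), let $D$ be the set where $y'$ exists and $0<y'<\infty$. Put $\eta(x)=\min y^{-1}(x)$ and $B=\eta^{-1}(D)$. A point of $D$ is the only preimage of its image, so $y^{-1}(B)=D$. By (a), $\R\setminus B$ is a null set, and it carries $y_\#(g\mathbf 1_Z)$. Let $f=(g/y')\circ\eta$ on $B$ and $f=0$ elsewhere. Then $f(y)y'=g\mathbf 1_D$, so $y_\#(g\mathbf 1_D)=f\,dx$ by (a).
\end{proof}

\section{The semi-linear system}

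Let $u$ be smooth for the moment, and let $y_t=u^2(t,y)$, $y(0,\xi)=\xi$. Denote by $U,w,\tP,\tQ$ the values of $u,u_x,P,Q$ at $(t,y)$, and put $R=U^3-\tP$. By \eqref{nov} and \eqref{PQx},
\[
U_t=-\tQ,\qquad w_t=R-\tfrac12Uw^2,\qquad (y_\xi)_t=2Uw\,y_\xi .
\]
Hence $a=y_\xi^{1/4}$ and $b=wa$ satisfy
\begin{equation}\label{sys}
U_t=-\tQ,\qquad a_t=\tfrac12Ub,\qquad b_t=Ra,\qquad\text{where }R=U^3-\tP .
\end{equation}
The substitution $z=y(\eta)$ in \eqref{PQ} gives
\begin{equation}\label{LPQ}
(\tP+\tQ)(\xi)=\int_\xi^\infty e^{y(\xi)-y(\eta)}h_+(\eta)\,d\eta,\qquad
(\tP-\tQ)(\xi)=\int_{-\infty}^\xi e^{y(\eta)-y(\xi)}h_-(\eta)\,d\eta,
\end{equation}
where
\begin{equation}\label{yh}
h_\pm=\tfrac32Ua^2b^2+U^3a^4\pm\tfrac12ab^3,\qquad y=\xi+\zeta,\qquad \zeta(\xi)=\int_{-\infty}^\xi(a^4-1)\,d\eta .
\end{equation}

We now forget the derivation and regard \eqref{sys}--\eqref{yh} as a closed system for $(U,a,b)$, in which $a$ may change sign. The data corresponding to $u_0$ are $(u_0,1,u_0')$. Differentiating \eqref{LPQ} gives
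\begin{equation}\label{LPQx}
\tP_\xi=\tQ a^4-\tfrac12ab^3,\qquad \tQ_\xi=-Ra^4-\tfrac32Ua^2b^2 .
\end{equation}
By the last two equations of \eqref{sys}, the monomials $z_k=a^{4-k}b^k$ solve the linear system
\begin{equation}\label{five}
\partial_tz_k=\tfrac{4-k}2\,Uz_{k+1}+kRz_{k-1},\qquad k=0,\dots,4 .
\end{equation}

\section{Global existence}

\subsection{Solving the semi-linear system}

Let $Y=L^2\cap C_b$. We work in the affine Banach space
\[
X=\big\{(U,a,b):\ U\in Y,\quad a-1\in L^1\cap L^4,\quad b\in L^2\cap L^4\big\}.
\]
A point of $X$ is called \emph{admissible} if $U$ is locally absolutely continuous and $U_\xi=a^3b$. The point $(u_0,1,u_0')$ is admissible and depends Lipschitz continuously on $u_0\in W$.

\begin{lemma}\label{lip}
The vector field \eqref{sys} is Lipschitz on bounded subsets of $X$.
\end{lemma}

\begin{proof}
Expand in powers of $a-1$. By H\"older's inequality, $a^4-1$ and $h_\pm$ are continuous polynomial maps $X\to L^1$, and so $\zeta$ is one from $X$ to $C_b$. With $k_\pm(\xi)=e^{\pm\xi}\mathbf 1_{\{\pm\xi<0\}}$,
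\begin{equation}\label{conv}
\tP\pm\tQ=e^{\pm\zeta}\,\big[k_\pm*(e^{\mp\zeta}h_\pm)\big].
\end{equation}
Convolution with $k_\pm$ is bounded from $L^1$ to $Y$. Thus $\tP,\tQ,R\in Y$ are Lipschitz on bounded sets. The same follows for $Ub\in L^1\cap L^4$ and $Ra=R+R(a-1)\in L^2\cap L^4$.
\end{proof}

Picard's theorem gives unique local solutions in $X$. Their coefficients $U,R$ are continuous in $(t,\xi)$, so we may choose representatives of $a,b$ that solve their linear equations for each $\xi$. The following estimate will also be used for uniqueness.

\begin{lemma}\label{lin}
Let $T<\infty$, and let $\tP,\tQ$ be any measurable functions that are bounded in $Y$ for $0\le t<T$. If $(U,a,b)$ solves \eqref{sys} with these coefficients, pointwise in $\xi$ and with data in $X$, then it is Lipschitz from $[0,T)$ to $X$. The constant depends only on $T$, the bound, and the size of the data.
\end{lemma}

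\begin{proof}
Clearly $U$ is Lipschitz into $Y$, so $U$ and $R$ are bounded in $Y$. For $\alpha=a-1$ we have $\alpha_t=\frac12Ub$ and $b_t=R\alpha+R$. Gronwall's inequality gives, pointwise in $\xi$,
\[
|\alpha|+|b|\le C\Big(|\alpha(0)|+|b(0)|+\int_0^T|R|\,dt\Big).
\]
So $\alpha$ and $b$ are bounded in $L^2\cap L^4$. Then $\alpha_t$ is bounded in $L^1\cap L^4$, and $b_t$ in $L^2\cap L^4$.
\end{proof}

\begin{theorem}\label{global}
For admissible data the solution of \eqref{sys} exists for all $t\in\R$, remains admissible, and satisfies $y_t=U^2$. The quantities
\[
E=\int(U^2a^4+a^2b^2)\,d\xi,\qquad F=\int\big(U^4a^4+2U^2a^2b^2-\tfrac13b^4\big)\,d\xi
\]
are constant, and $\|U\|_\infty$, $\|b\|_4$, $\|\tP\|_\infty$, $\|\tQ\|_\infty$ are bounded in terms of $E$ and $F$. On bounded time intervals, the solution is Lipschitz in $X$ with respect to admissible data in a bounded set.
\end{theorem}

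\begin{proof}
By \eqref{five} and \eqref{LPQx}, $(a^3b)_t=-\tQ_\xi$. Since $U_t=-\tQ$, the identity $U_\xi=a^3b$ persists. Next, $(a^4)_t=2Ua^3b=(U^2)_\xi$. In particular $U^2\in W^{1,1}$, and integration gives $y_t=\zeta_t=U^2$.

Using \eqref{sys} for the time derivatives, and \eqref{LPQx} with $U_\xi=a^3b$ for the space derivatives, we find
\begin{align*}
(U^2a^4+a^2b^2)_t&=-2U\tQ a^4+(4U^3-2\tP)a^3b+Uab^3=\big(U^4-2U\tP\big)_\xi,\\
\big(U^4a^4+2U^2a^2b^2-\tfrac13b^4\big)_t
&=-4U\tQ(U^2a^4+a^2b^2)+(6U^5-4U^2\tP)a^3b+\tfrac23(U^3+2\tP)ab^3\\
&=\big(U^6-\tfrac43(U^3\tP+\tP^2-\tQ^2)\big)_\xi .
\end{align*}
Both densities are $C^1$ in time with values in $L^1$, and both fluxes are integrable. Hence $E$ and $F$ are constant. It follows that
\[
\|U\|_\infty^2\le\int2|Ua^3b|\,d\xi\le E,\qquad \|b\|_4^4\le6E^2-3F,\qquad \|h_\pm\|_1\le\tfrac32E^{3/2}+\tfrac12E^{1/2}\|b\|_4^2 .
\]
As $y$ is nondecreasing, \eqref{LPQ} bounds $\tP,\tQ$ in $L^\infty$. As $|\zeta_t|\le E$, \eqref{conv} bounds them in $L^2$ on bounded time intervals. By Lemma \ref{lin}, applied in either time direction, the solution stays bounded in $X$ on such intervals, uniformly for bounded data. So it is global, and the last assertion follows from Lemma \ref{lip} and Gronwall's inequality.
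\end{proof}

\subsection{Return to the original variables}\label{back}

Let $(U,a,b)$ be the solution with data $(u_0,1,u_0')$. Then $y(0,\xi)=\xi$, $E=\mathcal E(0)$ and $F=\mathcal F(0)$.

\step1 We define $u$ and $\mu$. Fix $t$ and apply Lemma \ref{cv} to $y(t,\cdot)$, for which $Z=\{a=0\}$ up to a null set. Since $a^3b$ vanishes on $Z$, we have $y_\#(a^3b)=f\,dx$ with $f(y)a^4=a^3b$. Therefore
\[
U(t,\xi')-U(t,\xi)=\int_{y(t,\xi)}^{y(t,\xi')}f\,dx .
\]
So $u(t,y(t,\xi))=U(t,\xi)$ defines a locally absolutely continuous function of $x$, with $u_x=f$, and
\begin{equation}\label{dict}
u_x^k(t,y)\,y_\xi=a^{4-k}b^k\quad\text{a.e.},\qquad k=0,1,2,3 .
\end{equation}
For $k=4$ this holds a.e.\ outside $Z$. Put $\mu_t=y_\#b^4$. This family is weakly continuous. Its absolutely continuous part is $u_x^4\,dx$, and its singular part is $\mu^s_t=y_\#(b^4\mathbf 1_Z)$. By \eqref{dict}, changing variables in \eqref{PQ} gives $P(t,y)=\tP$ and $Q(t,y)=\tQ$.

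\step2 We prove items 1--3, apart from \eqref{C}. By \eqref{dict},
\[
\mathcal E(t)=E,\qquad \nu_t(\R)=F,\qquad \mathcal F(t)=F+\tfrac13\mu_t^s(\R)\ge F .
\]
Also $\|u_x\|_4\le\|b\|_4$. So $u(t)$ is bounded in $W$, and hence in $C^{3/4}$, uniformly in $t$. If $x=y(s,\xi)$, then
\[
|u(t,x)-u(s,x)|\le|u(t,y(s,\xi))-u(t,y(t,\xi))|+|U(t,\xi)-U(s,\xi)|\le C|t-s|^{3/4}+C|t-s| .
\]
Since $u$ is bounded, item 1 follows.

\step3 We check Definition \ref{def}. If $g$ is $C^1$ in time with values in $L^1_{\rm loc}$ and $\phi\in C^1_c$, then
\[
\frac d{dt}\int\phi(t,y)\,g\,d\xi=\int\big\{(\phi_t+u^2\phi_x)(t,y)\,g+\phi(t,y)\,g_t\big\}\,d\xi .
\]
Integrate in time and use \eqref{five} and \eqref{dict}. The choice $g=a^3b$ gives \eqref{weak1}, and $g=b^4$ gives \eqref{weak2}. The choice $g=Ua^4$ gives $u_t+(u^3)_x=2u^2u_x-Q$, which is \eqref{nov}. By \eqref{PQb}, $u^2u_x+Q$ is uniformly bounded in $L^4$, so $u$ is Lipschitz into $L^4$.

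\step4 We prove \eqref{C}. For fixed $\xi$, the derivative $a_t=\frac12Ub$ vanishes a.e.\ on the zero set of $a(\cdot,\xi)$. By Fubini's theorem, $\int|u|\,d\mu_t^s=\int_{\{a=0\}}|U|b^4\,d\xi=0$ for a.e.\ $t$. The singular part of $\nu_t$ is $-\frac13\mu^s_t$, so item 3 is complete.

\step5 We prove item 4. Let $\delta_n=\|u_{0,n}-u_0\|_W$. By Theorem \ref{global}, $|U_n-U|+|y_n-y|\le C\delta_n$ on $[0,T]\times\R$. At any point $x=y_n(t,\xi)$,
\[
|u_n(t,x)-u(t,x)|\le|U_n-U|+|u(t,y)-u(t,y_n)|\le C(\delta_n+\delta_n^{3/4}).
\]

\section{Characteristics of a conservative solution}

Now let $(u,\mu)$ be any conservative solution, and fix $T$. Constants may depend on the solution and on $T$, and all times lie in $[0,T]$.

By weak continuity and the Banach--Steinhaus theorem, $\mu_t(\R)\le C$. Hence $u(t)$ is bounded in $W^{1,4}$. The inequality $\|v\|_\infty^4\le4\|v\|_4^3\|v_x\|_4$, applied to $u(t)-u(s)$, shows that $u$ is continuous. Put
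\[
S(t,x)=\int_{-\infty}^x4u_x^3(u^3-P)\,dz .
\]
By \eqref{PQb}, $S_x$ is bounded in $L^1\cap L^{4/3}$. Thus $u,P,Q,S$ are bounded and H\"older continuous in $x$, uniformly in $t$.

Let $\rho_\ve\ge0$ be an even standard mollifier supported in $[-\ve,\ve]$. A superscript $\ve$ denotes convolution with $\rho_\ve$ in $x$.

\begin{lemma}\label{flow}
There are continuous functions $y,H$ on $[0,T]\times\R$, nondecreasing and locally absolutely continuous in $\xi$, such that for every $t$
\begin{gather}
y(t,\xi)=\xi+\int_0^tu^2(s,y(s,\xi))\,ds,\qquad H(t,\xi)=\int_{-\infty}^\xi(u_0')^4\,dx+\int_0^tS(s,y(s,\xi))\,ds,\label{yH}\\
y_\xi+H_\xi\le C\big(1+(u_0')^4\big),\qquad y_\#H_\xi=\mu_t.\label{yH2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{weak2} and weak continuity, for every $t$ and $\psi\in C^1_c(\R)$,
\[
\int\psi\,d\mu_t=\int\psi\,(u_0')^4dx+\int_0^t\Big\{\int u^2\psi'\,d\mu_s+\int\psi\,S_x\,dx\Big\}ds .
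\]
In particular $\mu_0=(u_0')^4dx$. By a cutoff, the identity extends to $\psi(z)=\int_{-\infty}^{x-z}\rho_\ve$. Put
\[
\lambda_t=dx+\mu_t,\qquad \Phi(t,x)=x+\mu_t((-\infty,x]),\qquad G=u^2+S,\qquad c_\ve=\frac{(u^2\lambda_t)^\ve}{\lambda_t^\ve}.
\]
Then $\Phi^\ve_x=\lambda_t^\ve\ge1$, and the identity says that
\begin{equation}\label{Phi}
\Phi_t^\ve+c_\ve\Phi^\ve_x=G^\ve .
\end{equation}
For fixed $\ve$, the functions $c_\ve$ and $\Phi^\ve_x$ are continuous, and $c_\ve,\Phi^\ve_x,G^\ve$ are bounded and Lipschitz in $x$. Since $c_\ve$ is an average of nearby values of $u^2$, it converges to $u^2$ uniformly. Moreover $|G_x|=|2uu_x+4u_x^3(u^3-P)|\le C(1+u_x^4)$, so
\begin{equation}\label{Gx}
|G^\ve_x|\le C\,\Phi^\ve_x,
\end{equation}
with $C$ independent of $\ve$.

Let $y_\ve$ be the flow of $c_\ve$ and let $\beta_\ve=\Phi^\ve(t,y_\ve)$. By \eqref{Phi}, $\partial_t\beta_\ve=G^\ve(t,y_\ve)$. Write $\Delta$ for the increment between two labels $\xi<\xi'$. By \eqref{Gx}, $|\partial_t\Delta\beta_\ve|\le C\Delta\beta_\ve$. Hence
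\[
0\le\Delta y_\ve\le\Delta\beta_\ve\le e^{CT}\Delta\Phi^\ve(0,\cdot)\longrightarrow e^{CT}\int_\xi^{\xi'}\big(1+(u_0')^4\big)\,dx ,
\]
and the convergence is uniform. Both $y_\ve$ and $\beta_\ve$ are also uniformly Lipschitz in $t$. By the Arzel\`a--Ascoli theorem, a subsequence of $y_\ve$ and $H_\ve:=\beta_\ve-y_\ve$ converges locally uniformly. The limits $y,H$ are nondecreasing in $\xi$ and satisfy \eqref{yH} and the bound in \eqref{yH2}. Finally, for $\psi\in C_c(\R)$ we have $\int\psi(y_\ve)\,dH_\ve=\int\psi\,\mu_t^\ve\,dx$. Letting $\ve\to0$ gives $y_\#H_\xi=\mu_t$.
\end{proof}

\begin{lemma}\label{along}
The function $U=u(t,y)$ satisfies
\begin{equation}\label{U}
U(t,\xi)=u_0(\xi)-\int_0^tQ(s,y(s,\xi))\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The distribution $r=u_t+u^2u_x+Q$ lies in $L^\infty(0,T;L^4)$. By \eqref{weak1} and \eqref{PQx}, $r_x=0$, and so $r=0$. Therefore, for fixed $\xi$ and a.e.\ $t$,
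\[
\frac d{dt}u^\ve(t,y)=-Q^\ve(t,y)+\int\rho_\ve(y-x)\big(u^2(t,y)-u^2(t,x)\big)u_x(t,x)\,dx .
\]
The last integral is at most $C\ve^{3/4}\|\rho_\ve\|_{4/3}\|u_x\|_4\le C\ve^{1/2}$ in absolute value. Integrate in time and let $\ve\to0$.
\end{proof}

\section{Proof of uniqueness}

Suppose in addition that $(u,\mu)$ satisfies \eqref{C}. We show that it is the solution of Section \ref{back}.

\step1 We differentiate with respect to the label. Put
\[
J=y_\xi,\qquad K=U_\xi,\qquad M=H_\xi,\qquad w=u_x(t,y),\qquad R=U^3-P(t,y).
\]
Lemma \ref{cv}, \eqref{yH2} and \eqref{C} give, for a.e.\ $(t,\xi)$,
\begin{equation}\label{rel}
K=wJ,\qquad M=w^4J\ \text{ where }J>0,\qquad UM=0\ \text{ where }J=0 .
\end{equation}
In particular $|w^kJ|\le J+M\le C(1+(u_0')^4)$ for $0\le k\le4$. By Lemma \ref{cv}(a) and Fubini's theorem, we may thus differentiate \eqref{yH} and \eqref{U} in $\xi$. Using \eqref{PQx}, we get for every $t$ and a.e.\ $\xi$
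\begin{equation}\label{JKM}
\begin{gathered}
J=1+\int_0^t2UwJ\,ds,\qquad K=u_0'+\int_0^t\big(\tfrac32Uw^2+R\big)J\,ds,\\
M=(u_0')^4+\int_0^t4Rw^3J\,ds .
\end{gathered}
\end{equation}
Take the right-hand sides as representatives of $J,K,M$. Then, for a.e.\ $\xi$, these functions are Lipschitz in $t$ and \eqref{rel} holds for a.e.\ $t$. By continuity, $J,M\ge0$ and $K^4=J^3M$ for all $t$.

\step2 We derive the linear system \eqref{five}. Fix such a $\xi$, and let $N$ be the closed set of times at which $J=0$. Outside $N$ we may take $w=K/J$. This function is locally Lipschitz there, and $w_t=R-\frac12Uw^2$ by \eqref{JKM}. Define
\[
z_4=M,\qquad z_k=\begin{cases}w^kJ&\text{outside }N,\\ 0&\text{on }N,\end{cases}\qquad k=0,1,2,3 .
\]
These functions are continuous on $[0,T]$, because $|z_k|=J^{1-k/4}M^{k/4}$ for $k\le3$. Outside $N$ we also have $z_4=w^4J$, and
\[
(w^kJ)_t=kw^{k-1}\big(R-\tfrac12Uw^2\big)J+2Uw^{k+1}J=\tfrac{4-k}2Uz_{k+1}+kRz_{k-1} .
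\]
So \eqref{five} holds a.e.\ outside $N$.

A continuous function that vanishes on $N$, and is locally Lipschitz with bounded derivative outside $N$, is Lipschitz on $[0,T]$. Its derivative vanishes a.e.\ on $N$. This applies to $z_0,\dots,z_3$, and the same conclusion holds for $z_4$ by \eqref{JKM}. On $N$, the only term on the right of \eqref{five} that could be nonzero is $\frac12Uz_4$, in the equation for $z_3$. It vanishes a.e.\ on $N$ by the last relation in \eqref{rel}. Hence \eqref{five} holds a.e.\ on $[0,T]$, with $z_k(0)=(u_0')^k$.

Let $(a,b)$ solve $a_t=\frac12Ub$, $b_t=Ra$ with data $(1,u_0'(\xi))$. Then $a^{4-k}b^k$ solves the same linear initial value problem as $z_k$, and the coefficients are bounded. Therefore
\begin{equation}\label{id}
z_k=a^{4-k}b^k,\qquad k=0,\dots,4 .
\end{equation}

\step3 We conclude. By \eqref{U}, the triple $(U,a,b)$ solves \eqref{sys} with coefficients $\tP=P(t,y)$ and $\tQ=Q(t,y)$. These are continuous in $\xi$. Since $|y-\xi|\le C$, formula \eqref{PQ} gives
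\[
|\tP(t,\xi)|+|\tQ(t,\xi)|\le C\int e^{-|\xi-x|}\big(|f_+|+|f_-|\big)(t,x)\,dx .
\]
By \eqref{PQb} and Young's inequality, $\tP$ and $\tQ$ are bounded in $Y$. Lemma \ref{lin} now shows that $(U,a,b)$ is a Lipschitz curve in $X$.

By \eqref{id}, the relations \eqref{dict} hold, and in particular $y(t,\xi)-y(t,\eta)=\int_\eta^\xi a^4$. Changing variables in \eqref{PQ}, we see that $\tP,\tQ$ are the functions of $(U,a,b)$ defined by \eqref{LPQ}--\eqref{yh}. So $(U,a,b)$ solves the differential equation of Lemma \ref{lip} with data $(u_0,1,u_0')$, and it must be the solution of Section \ref{back}. The formulas
\[
y=\xi+\int_0^tU^2\,ds,\qquad u(t,y)=U,\qquad \mu_t=y_\#b^4
\]
then determine $u$ and $\mu$ on $[0,T]$. As $T$ was arbitrary, Theorem \ref{main} is proved. \qed

\section{The concentration condition}

Without \eqref{C}, energy that has concentrated at a point can be carried along a characteristic and never released.

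\begin{proposition}\label{counter}
There is $u_0\in W$ for which two different functions $u$ are conservative solutions in the sense of Definition \ref{def}.
\end{proposition}

\begin{proof}
Let $v(x)=e^{-x^2}$ and $I=[0,1]$. Put $a_*=1-\mathbf 1_I$, and let $y_*$ be given by \eqref{yh}, so that $y_*=0$ on $I$. Put $U_*=v(y_*)$ and $b_*=v'(y_*)+\mathbf 1_I$. These data are admissible. Steps 1--3 of Section \ref{back} apply to them and produce a pair $(u,\mu)$ for all $t\in\R$. The one difference is that the initial measure has a singular part:
\[
u(0)=v,\qquad \mu_0=(v')^4dx+\delta_0,\qquad F=\mathcal F[v]-\tfrac13 ,
\]
where $\mathcal F[v]$ is the functional $\mathcal F$ evaluated at $v$.

Since $U,R,a_*,b_*$ are bounded, \eqref{sys} gives $(U,a,b)=(U_*,a_*,b_*)+O(t)$ uniformly in $\xi$. Hence $a=1+O(t)$ outside $I$, and $a=t/2+O(t^2)$ on $I$. For small $\tau>0$ the functions $a(\pm\tau,\cdot)$ have no zeros, so $\mu_{\pm\tau}$ are absolutely continuous. Thus $(u,\mu)$ is a conservative solution starting from $u_0=u(-\tau)$ at time $-\tau$, and $\mathcal F[u(\tau)]=\mathcal F[v]-\frac13$.

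Let $(\bar u,\bar\mu)$ be the solution of Theorem \ref{main} with $\bar u(0)=v$, and let $\gamma(t)=\bar y(t,0)$ be its characteristic from the origin. The measure $\delta_{\gamma(t)}$ is singular and solves $\partial_t\delta_\gamma+\partial_x(\bar u^2\delta_\gamma)=0$. So the pair equal to $(u,\mu_t)$ for $-\tau\le t\le0$, and to $(\bar u,\bar\mu_t+\delta_{\gamma(t)})$ for $t\ge0$, also satisfies Definition \ref{def} with the same $u_0$. It differs from $u$, because $\mathcal F[\bar u(\tau)]\ge\mathcal F[v]$.
\end{proof}

Remark 4.1 of \cite{CCL} leaves room for concentration on $\{u=0\}$ during a set of times of positive measure. This does not occur. The argument uses analyticity in time, which for strong solutions is exploited in \cite{LLY}.

\begin{proposition}
For the solution of Theorem \ref{main}, $\mu_t$ is absolutely continuous and $\mathcal F(t)=\mathcal F(0)$ for all but countably many $t$.
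\end{proposition}

\begin{proof}
The vector field of Lemma \ref{lip} is built from bounded multilinear maps and the exponential on $C_b$. So it is real analytic, and its solutions are real analytic in $t$ with values in $X$. For each $\xi$, the linear system for $(a,b)$ therefore has analytic coefficients. Since $a(0,\xi)=1$, the function $a(\cdot,\xi)$ has finitely many zeros in each bounded interval.

Suppose that $Z_t=\{\xi:a(t,\xi)=0\}$ had positive measure for uncountably many $t$. Then for some $n$ there would be infinitely many distinct $t_j\in[0,n]$ with $|Z_{t_j}\cap[-n,n]|\ge1/n$. Some $\xi$ would lie in infinitely many $Z_{t_j}$, a contradiction. Steps 1 and 2 of Section \ref{back} finish the proof.
\end{proof}

\end{document}
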